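\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathcal{P}}
\newcommand\HH{\mathcal{H}}
\newcommand\A{\mathcal{A}}
\newcommand\F{\mathcal{F}}
\newcommand\GG{\mathcal{G}}
\newcommand\MA{\mathrm{MA}}
\newcommand\Ent{\mathrm{Ent}}
\newcommand\x{\mathbf{x}}
\newcommand\ve{\varepsilon}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator*{\avg}{avg}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}{\bf
Hydrodynamic limit and relaxation of determinantal diffusions\\
on complex tori of arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
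\end{center}

\begin{abstract}
The lowest Landau level on a polarized complex torus of dimension $n$ defines a determinantal random point field, and its canonical Dirichlet form defines a diffusion. For $n=1$ this is the periodic Ginibre dynamics. For $n\ge2$ the interaction is not a sum of pair potentials, and the force on one particle depends singularly on all the others.

We prove the hydrodynamic limit of this diffusion in every dimension. The limit is a transport equation coupled to the complex Monge--Amp\`ere equation. The convergence holds for trajectories, with a polynomial rate, as long as the solution is smooth. In the translation invariant case we also prove that the density relaxes to equilibrium, from every starting point of finite energy, in a time independent of the number of particles. Finally we derive the complex Euler--Monge--Amp\`ere equation from the Hamiltonian dynamics with a vanishing thermostat.
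\end{abstract}

\section{Introduction}\label{s:1}
Let $F_1,\dots,F_N$ be an orthonormal basis of the theta functions of level $k$ on a complex torus $M$ of dimension $n$, and let $\Psi=\det(F_j(x_i))$ be their Slater determinant. We study the stochastic differential equation
\begin{align}\label{:11}
dX^i_t=\Big\{\frac1k\nabla_i\log\|\Psi(X_t)\|^2-\nabla V(X^i_t)\Big\}dt+\sqrt{\frac2k}\,dB^i_t
\quad(i=1,\dots,N).
\end{align}
Its equilibrium state $\mu$ is the determinantal random point field of a Bergman kernel \cite{be1}. Up to a constant change of time, \eqref{:11} is the diffusion of the form $\frac12\int|\nabla f|^2d\mu$. Spohn \cite{sp} used this form to construct Dyson's model. Osada \cite{o} attached it to general determinantal fields, constructed the dynamics and decided when particles collide. Once the dynamics exists, the basic question of statistical mechanics is this:

\vspace{1ex}
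{\sf Which equation governs the particle density as $N\to\infty$?}
\vspace{1ex}

For Dyson's model the answer is classical \cite{rs}. For Coulomb interactions, which include $n=1$, such limits are obtained by the modulated energy method of Duerinckx and Serfaty \cite{du,se}. These arguments symmetrize a pair force, and for $n\ge2$ there is none.

Berman and \"Onnheim \cite{bo} conjectured that stochastic gradient flows of Slater determinants converge to evolutions of complex Monge--Amp\`ere type; see also \cite[Section 7.3]{be2}. They proved a real analogue, in which the determinant is replaced by a permanent and the energy is convex and Lipschitz. The energy in \eqref{:11} has neither property. We will prove that the limit of \eqref{:11} is
\begin{align}\label{:12}
\partial_t\rho+\operatorname{div}\big(\rho\,\nabla(\varphi-V)\big)=0,\qquad
\rho=\det(\mathrm{Id}+\partial\bar\partial\varphi).
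\end{align}
This confirms their prediction on tori in the regime of vanishing noise, up to and including the determinantal case, for as long as \eqref{:12} has a smooth solution. To our knowledge no such limit was known for any $n\ge2$.

Our second question concerns arbitrary starting points and all times:

\vspace{1ex}
{\sf Does the density reach equilibrium in a time independent of $N$?}
\vspace{1ex}

We show that it does when $V=0$. For the planar Ginibre dynamics a uniform spectral gap was recently found by Suzuki \cite{su} and Chafa\"{\i} \cite{ch}. A gap alone does not answer the question, because a macroscopic perturbation has an exponentially large $L^2$-norm.

The proof has two main steps. First, at a typical configuration all the $N$ forces are close to the slopes of a single quasi-plurisubharmonic function, measured at a scale slightly above $1/k$. This uses the Pl\"ucker relation and only a weak bound on the Fisher information. Second, a sup-convolution of Mabuchi geodesics gives an inequality that replaces the symmetrization of pair forces.

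The paper is arranged as follows. Section~\ref{s:2} contains the main theorems and Section~\ref{s:3} the tools from pluripotential theory. Section~\ref{s:4} derives the hydrodynamic limit from Proposition~\ref{p:key}, which is proved in Section~\ref{s:5}. Section~\ref{s:6} treats relaxation and Section~\ref{s:7} the Hamiltonian dynamics.

\section{Set up and the main results}\label{s:2}
Let $M=\C^n/\Gamma$, where $\Gamma$ is a lattice on which the imaginary part of the standard Hermitian form takes values in $\pi\mathbb Z$. Integrals over $M$ are taken against the uniform probability measure. Functions on $M$ are regarded as periodic functions on $\C^n=\mathbb R^{2n}$, and $\nabla$, $\Delta$ and the dot product are Euclidean.

By the Appell--Humbert theorem $M$ carries an ample line bundle such that the sections of its $m$-th power form a space $H_m$ of entire functions $F$ for which
\[\|F(z)\|^2=|F(z)|^2e^{-m|z|^2}\]
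is periodic. We have $H_mH_{m'}\subset H_{m+m'}$ and $\dim H_m=m^n\dim H_1$. Let $N=\dim H_k$, let $F_1,\dots,F_N$ be an orthonormal basis of $H_k$, and set
\[
\Psi(\x)=\det(F_j(x_i)),\qquad G(\x)=\frac1k\log|\Psi(\x)|^2-\sum_i|x_i|^2 .
\]
Then $G$ is a function on $M^N$, smooth outside $Z=\{\Psi=0\}$. The set $Z$ contains all collisions.

Fix $V\in C^\infty(M)$ and put $L=\log k$. We allow two parameters in \eqref{:11}: a real number $b$ and a complex number $\zeta$, acting on $\C^n$ by multiplication, with
\begin{align}\label{:21}
1\le b\le k,\qquad|\zeta|\le2,\qquad\delta:=\operatorname{Re}\zeta\ge1/L .
\end{align}
The equation is
\begin{align}\label{:22}
dX^i_t=\zeta\{\nabla_iG(X_t)-\nabla V(X^i_t)\}\,dt+\sqrt{2\delta/b}\,dB^i_t .
\end{align}
A solution starting outside $Z$ never reaches $Z$ (Lemma~\ref{l:41}). The equilibrium density is proportional to $\exp b\{G-\sum V(x_i)\}$. The main case is $b=k$, $\zeta=1$, which is \eqref{:11}. For $b=k$ the equilibrium is determinantal, with the kernel of the projection onto $H_k$ for the weight $e^{-kV}$. Since $Z$ is an analytic set of real codimension two, it has capacity zero, and \eqref{:11} is indeed the diffusion of the canonical Dirichlet form.

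\begin{ex}[Ginibre]
For $n=1$, $\Psi$ is a product of theta functions of the differences $x_i-x_j$ and of the center of mass. The equilibrium is the periodic Ginibre field.
\end{ex}
\begin{ex}[Bargmann--Fock]
Let $\Gamma=\sqrt\pi(\mathbb Z+\sqrt{-1}\,\mathbb Z)^n$ and $V=0$. Then $N=k^n$. After dilation by $\sqrt k$ the equilibrium converges to the field on $\C^n$ with kernel $\pi^{-n}\exp(\sum z_a\bar z_a'-|z|^2/2-|z'|^2/2)$.
\end{ex}

Let $\PP$ be the set of $u:M\to[-\infty,\infty)$, $u\not\equiv-\infty$, such that $u+|z|^2$ is plurisubharmonic (psh). Let $\HH$ be the set of smooth $u$ with $\mathrm{Id}+\partial\bar\partial u>0$. For continuous $u\in\PP$ let $\MA(u)=\det(\mathrm{Id}+\partial\bar\partial u)$ be the Monge--Amp\`ere probability measure, and let
\[\A(u)=\int_0^1dt\int u\,\MA(tu)\]
be the Aubin--Mabuchi energy. A {\em smooth solution} on $[0,T]$ is a smooth curve $\varphi_t\in\HH$ such that
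\begin{align}\label{:23}
\partial_t\rho_t+\operatorname{div}(\rho_tw_t)=0,\qquad\rho_t=\MA(\varphi_t),\quad w_t=\zeta\nabla(\varphi_t-V).
\end{align}
We denote by $\Theta_t$ the flow of $w_t$. By Yau's theorem every smooth positive probability density equals $\MA(\varphi_0)$ for some $\varphi_0\in\HH$. A smooth solution from $\varphi_0$ exists for some $T>0$ (Lemma~\ref{l:71}).

We write $\av f=N^{-1}\sum_lf(x_l)$ for a function $f$ on $M$, and $\av e=N^{-1}\sum_le_l$ for an indexed family. For continuous $\varphi\in\PP$ the {\em modulated energy} is
\begin{align}\label{:24}
J_\varphi(\x)=\av\varphi-G(\x)/N-\A(\varphi).
\end{align}
It controls the empirical measure: by Lemma~\ref{l:33}, for $\varphi\in\HH$ and $f\in C^\infty(M)$,
\begin{align}\label{:25}
\Big|\av f-\int f\,\MA(\varphi)\Big|^2\le C_{f,\varphi}\,(J_\varphi^++L/k).
\end{align}
Put $\kappa=1/(150n)$. Our main theorem is:

\begin{thm}\label{t:1}
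Let $\varphi_t$ be a smooth solution on $[0,T]$. There are $C$ and $k_0$ such that, for $k\ge k_0$, under \eqref{:21}, and for every starting point $\x\notin Z$,
\[
\sup_{t\le T}\E J_{\varphi_t}(X_t)+\frac1N\sum_i\E\sup_{t\le T}|X^i_t-\Theta_t(x_i)|^2
\le e^{C/\delta}\Big(J_{\varphi_0}(\x)^++k^{-\kappa/2}+\frac1b\Big).
\]
The constants depend only on $M$, $V$, $T$, the $C^4$-norms of $\varphi_t$ and $\partial_t\varphi_t$, and a positive lower bound for $\mathrm{Id}+\partial\bar\partial\varphi_t$.
\end{thm}

For independent initial positions this gives propagation of chaos.

\begin{thm}\label{t:2}
Fix $\zeta$ and a smooth solution on $[0,T]$. Let $b\to\infty$ as $k\to\infty$, and let the $X_0^i$ be independent with density $\rho_0$. Then $N^{-1}\sum_i\delta_{X^i}$ converges in probability, as a measure on $C([0,T];M)$, to the law of $(\Theta_t(Y))_{t\le T}$, where $Y$ has density $\rho_0$. In particular \eqref{:12} is the hydrodynamic limit of \eqref{:11}.
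\end{thm}

The next theorem needs no solution of \eqref{:23}. Note that $J_0=-G/N$.

\begin{thm}\label{t:3}
Let $V=0$ and $\zeta=1$. There are $C$ and $k_0$, depending only on $M$, such that for $k\ge k_0$, every starting point outside $Z$ and every $t\ge1$,
\[\E J_0(X_t)\le C\big(t^{-1}+k^{-\kappa/2}+b^{-1/2}\big).\]
By \eqref{:25} the same bound, with $C=C_f$, holds for $\E|N^{-1}\sum_if(X_t^i)-\int f|^2$.
\end{thm}

Our proofs use both the translations of $M$ and the noise. We leave open:
\begin{prob}
(1) Does Theorem~\ref{t:1} hold on every polarized manifold? (2) Can solutions of \eqref{:12} lose smoothness, and what is the limit afterwards? (3) Can the noise be removed?
\end{prob}

\section{Preliminary}\label{s:3}
From now on $k$ is large, and $C$ denotes constants independent of $k$, $b$, $\zeta$. Let $[u]_r(z)$ be the mean of $u$ over the ball $B(z,r)\subset\C^n$. Differentiation in $r$ gives
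\begin{align}\label{:31}
|[u]_r-[u]_{r'}|\le\int_{r'}^r[|\nabla u|]_t\,dt\qquad(0\le r'<r,\ [u]_0=u).
\end{align}
For $u\in\PP$ the measure $m_u=\Delta u+4n$ is positive, and its mass on $M$ does not depend on $u$. By Lelong's monotonicity theorem $\vartheta_u(z,t)=t^{2-2n}m_u(B(z,t))$ is nondecreasing in $t$. So $\vartheta_u\le C$ for $t\le1$.

\begin{lem}\label{l:31}
Let $u\in\PP$ and $0<r\le1$.
\begin{enumerate}
\item[(1)] $[|\nabla u|]_r(z)\le C+C\int_r^1\vartheta_u(z,t)t^{-2}dt\le C/r$.
\item[(2)] $[u]_r$ belongs to $\PP$ and is $C/r$-Lipschitz. Moreover $u\le[u]_r+r^2$ and $|[u]_r-\int u|\le C\log(2/r)$.
\item[(3)] $[u]_r(z)-[u]_{r'}(z)\ge C^{-1}\vartheta_u(z,r/4)-r^2$ for $r'\le r/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Green's formula on $M$ gives $[|\nabla u|]_r(z)\le C\int_M(r+\mathrm{dist}(z,y))^{1-2n}m_u(dy)$, and (1) follows. (2) follows from (1), \eqref{:31} and the subharmonicity of $v=u+|\cdot-z|^2$. The mean of $v$ on the sphere of radius $t$ about $z$ has derivative $c_n\vartheta_u(z,t)/t$ with $c_n>0$. This gives (3).
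\end{proof}

For a probability density $f$ on $M$ or $M^N$ let $I(f)=\int|\nabla f|^2/f$ be its Fisher information.

\begin{lem}\label{l:32}
Let $U\ge0$ satisfy $[U]_r\le\lambda/r$ on $M$ for all $r\le2R$. Then
\[\int Uf\le C\int[U]_Rf+C\lambda R\,I(f),\qquad\int[U]_Rf\le C\int Uf+C\lambda R\,I(f).\]
\end{lem}
\begin{proof}
Let $h=\sqrt f$. By \eqref{:31} and the Schwarz inequality,
\[|h-[h]_R|^2\le2R^{1/2}\int_0^Rr^{1/2}[|\nabla h|^2]_r\,dr.\]
Moving the averages onto $U$ we get $\int U|h-[h]_R|^2\le\lambda RI(f)$. The same holds with $2R$ in place of $R$, and with $[U]_R$ in place of $U$. So in all four integrals $f$ may be exchanged with $[h]_R^2$ or $[h]_{2R}^2$, at the cost of a factor $2$ and the stated error. Finally $[h]_R(z)\le4^n[h]_{2R}(y)$ for $|z-y|\le R$. Hence $\int U[h]_R^2\le C\int[U]_R[h]_{2R}^2$ and $\int[U]_R[h]_R^2\le C\int U[h]_{2R}^2$.
\end{proof}

For a continuous $g$ let $\mathrm{Gram}(g)$ be the Gram matrix of $(F_j)$ for the squared norm $\int\|F\|^2e^{-kg}$. If $(S_j)$ is an orthonormal basis for this norm, set $B_g=\sum_j\|S_j\|^2e^{-kg}$. The functional
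\[\F(g)=-(kN)^{-1}\log\det\mathrm{Gram}(g)\]
is nondecreasing, vanishes at $0$, and has derivative $B_g/N$. A {\em subgeodesic} is a jointly continuous family $(v^\tau)_{0\le\tau\le1}$ such that $v^{\operatorname{Re}\xi}(z)+|z|^2$ is psh in $(z,\xi)$. It is convex in $\tau$. We quote the following facts; see \cite{gz} for the first two.

\begin{enumerate}
\item[(F1)] On continuous elements of $\PP$, $\MA$ is weakly continuous under uniform convergence, and $\int(u-v)\MA(u)\le\A(u)-\A(v)\le\int(u-v)\MA(v)$.
\item[(F2)] $\A$ is convex along subgeodesics. Any $v^0,v^1\in\HH$ are joined by a $C^1$ subgeodesic, the {\em geodesic}, along which $\A$ is affine and $|\dot v^\tau|\le\|v^1-v^0\|_\infty$ \cite{chen}.
\item[(F3)] For this geodesic, $\int|v^1-v^0|\MA(v^1)\le C\int|\dot v^0|\MA(v^0)$ \cite{da}.
\item[(F4)] $\F$ is convex along subgeodesics. This is Berndtsson's theorem \cite{bn1}, the canonical bundle of $M$ being trivial.
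\item[(F5)] $B_0/N=1+O(1/k)$ in $C^2(M)$ \cite{ze}.
\item[(F6)] There is $m_0$ such that for $m>m_0$, continuous $g\in\PP$ and $z\in M$, some $F\in H_m$ has $\|F(z)\|^2=e^{(m-m_0)g(z)}$ and $\int\|F\|^2e^{-(m-m_0)g}\le C$. This is the Ohsawa--Takegoshi theorem in a ball followed by H\"ormander's estimate; see \cite{de}.
\end{enumerate}
By (F1) and (F2), for a subgeodesic and a continuous $f$,
\begin{align}\label{:32}
v^\tau\ge v^0+\tau f\ \text{ for all }\tau\quad\Longrightarrow\quad\A(v^1)-\A(v^0)\ge\int f\,\MA(v^0).
\end{align}
Equality holds for a geodesic with $f=\dot v^0$. Every continuous $u\in\PP$ is a uniform limit of elements of $\HH$, obtained by convolution and multiplication by a constant close to one.

We call $g\in\PP$ {\em admissible} if $\|g\|_\infty\le CL$ and $g$ is $k^C$-Lipschitz. Constants below may depend on these two. For $F\in H_m$, Lemma~\ref{l:31}(2) and Jensen's inequality give $\|F\|^2\le e^{mr^2}[\|F\|^2]_r$. Taking $r=k^{-C}$ we find $B_g\le k^C$ for admissible $g$. In the same way (F6) gives, for admissible $g$, $m_0<m\le k^2$ and $z\in M$, a {\em peak section} $F\in H_m$:
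\begin{align}\label{:33}
\tfrac1m\log\|F(z)\|^2=g(z),\qquad\tfrac1m\log\|F\|^2\le g+CL/m\ \text{ on }M.
\end{align}

The next lemma is a quantitative form of a theorem of Berman and Boucksom \cite{bb}; compare \cite{dmn}. The comparison of geodesics in its proof follows Berndtsson \cite{bn2}.

\begin{lem}\label{l:33}
For admissible $g$ we have $|\F(g)-\A(g)|\le CL/k$, and $J_g\ge-CL/k$ on $M^N$. Moreover \eqref{:25} holds.
\end{lem}
\begin{proof}
We may assume $g\in\HH$. For the geodesic from $0$ to $g$, (F4) and (F5) give $\F(g)\ge\int\dot v^0B_0/N\ge\A(g)-CL/k$.

Conversely, take $(S_j)$ orthonormal for the weight $0$ and orthogonal for $g$, with $\int\|S_j\|^2e^{-kg}=e^{-k\lambda_j}$. Then $|\lambda_j|\le CL$ and $\F(g)=N^{-1}\sum\lambda_j$. The subgeodesic
\[v^\tau=\frac1k\log\Big(\frac1N\sum_je^{k\tau\lambda_j}\|S_j\|^2\Big)\]
satisfies $v^0=O(1/k)$ in $C^2$, $v^1\le g+CL/k$, and $\int\dot v^0B_0/N=\F(g)$. So \eqref{:32} yields $\A(g)\ge\F(g)-CL/k$.

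By Hadamard's inequality, $e^{kG-kN\av g}/\det\mathrm{Gram}(g)\le\prod_lB_g(x_l)\le k^{CN}$. This proves $J_g\ge-CL/k$. Taking $g=\varphi+tf$ with $|t|$ small gives
\[J_\varphi+t\Big(\av f-\int f\,\MA(\varphi)\Big)+Ct^2\ge-CL/k,\]
and optimization in $t$ gives \eqref{:25}.
\end{proof}

Set $\ve=k^{-4n-5}$ and $\GG=\{[u]_\ve\,;\,u\in\PP,\ \int u=0\}$. Its elements are admissible. We need to know that $\GG$ is small. Random sections were used by Hisamoto \cite{hi} for a related entropy problem in the $d_1$-metric.

\begin{lem}\label{l:34}
For $1/(8k)\le t\le1$, $\GG$ contains a $t$-net in the uniform norm of cardinality at most $\exp(L^Ct^{-n})$.
\end{lem}
\begin{proof}
Choose $Y\subset M$ with $|Y|\le k^C$ such that $\|g-g'\|_\infty\le\max_Y|g-g'|+t/4$ on $\GG$. Let $m=\lceil C'L/t\rceil$ with $C'$ large. Given $g\in\GG$, let $F_y$ be a peak section at $y\in Y$. Put $F=\sum\omega_yF_y$, with $\omega_y$ independent and uniform in the unit disc. The probability that $\|F(y)\|<\|F_y(y)\|/(2|Y|)$ is at most $(2|Y|)^{-2}$. So by \eqref{:33} some $F\in H_m$ satisfies $|\frac1m\log\|F\|^2-g|\le t/4$ on $Y$.

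Record the signs of $\|F(y)\|^2-e^{mjt/4}$ for $y\in Y$ and integers $|j|\le CL/t$. Two elements of $\GG$ with the same record are within distance $t$. These are $P\le k^C$ quadratic polynomials in $d=2\dim H_m$ real variables. By Warren's theorem \cite{wa,pr} they have at most $(CP)^d$ sign patterns.
\end{proof}

\section{Proof of Theorem~\ref{t:1}}\label{s:4}
We reduce the theorem to a statement on a single measure. Set
\[p_l=\nabla_lG(\x),\qquad q_l=p_l-\nabla\varphi(x_l),\]
\[Q=\av{\dot\varphi}-\int\dot\varphi\,\rho-\av{w\cdot q}-\frac\delta2\av{|q|^2},\]
where $\dot\varphi=\partial_t\varphi$ and the time is suppressed. Note that $Q\le C/\delta$.

\begin{lem}\label{l:41}
The solution of \eqref{:22} from $\x\notin Z$ never hits $Z$. For $r\le t$,
\begin{align}\label{:41}
\E J_{\varphi_t}(X_t)+\frac\delta2\int_r^t\E\av{|q|^2}\le\E J_{\varphi_r}(X_r)+\int_r^t\E Q+\frac{C(t-r)}b .
\end{align}
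\end{lem}
\begin{proof}
Outside $Z$ we have $\Delta_lG=-4n$ and $\nabla_lJ_\varphi=-q_l/N$, and the drift of $X^l$ is $\zeta q_l+w(X^l)$. Also $q_l\cdot\zeta q_l=\delta|q_l|^2$ and $\partial_t\A(\varphi)=\int\dot\varphi\rho$. By It\^o's formula $J_{\varphi_t}(X_t)$ has drift $Q-\frac\delta2\av{|q|^2}+O(1/b)$, which is bounded above.

This computation does not use the continuity equation, so it also applies to $\varphi\equiv0$. Since $J_0$ is bounded below and tends to $\infty$ at $Z$, the set $Z$ is not reached. Localization, Fatou's lemma and monotone convergence give \eqref{:41}.
\end{proof}

We call a probability density $\nu$ on $M^N$ {\em regular} if $I(\nu)\le k^{1+\kappa}N$. A time $t$ is regular if the law $\nu_t$ of $X_t$ is.

\begin{lem}\label{l:42}
In any interval of length $\ell$ the times that are not regular have measure at most $CL^2k^{-\kappa}(1+\ell)$.
\end{lem}
\begin{proof}
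First replace $G$ in \eqref{:22} by the smooth function $G^\eta=k^{-1}\log(e^{kG}+\eta)$, which satisfies $\Delta G^\eta\ge-4nN$. The law is then smooth and positive for $t>0$. Since $\operatorname{div}(\zeta\nabla f)=\delta\Delta f$, the quantity $h=N^{-1}\Ent(\nu_t)=N^{-1}\int\nu_t\log\nu_t\ge0$ satisfies
\begin{align}\label{:42}
h'\le\delta\{C-I(\nu_t)/(bN)\}.
\end{align}
Gaussian smoothing of variance $r^2\le1$ lowers the entropy by at most $r^2I/2$, and leaves a density bounded by $(Cr^{-2n})^N$. With $r^{-2}=1+I/N$ we get $h\le C+n\log(1+I/N)$. So $y=e^{-h/n}$ satisfies $y'\ge\delta\{(Cb)^{-1}-Cy\}$. Hence $h(t)\le CL$ for $t\ge1/k$.

Integrating \eqref{:42} gives $\int I(\nu_t)dt\le CkL^2N(1+\ell)$ on any interval of length $\ell$ in $[1/k,\infty)$. As $\eta\to0$ the regularized paths converge to $X$, because $X$ avoids $Z$. The bound passes to the limit by lower semicontinuity of $I$. Chebyshev's inequality finishes the proof.
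\end{proof}

Let $\x^{l\to z}$ be $\x$ with $x_l$ replaced by $z$. For $\x\notin Z$ define $\psi_l\in\PP$ by
\[\psi_l(z)=G(\x^{l\to z})-G(\x).\]
Thus $e^{k\psi_l/2}$ is the norm of the $l$-th Lagrange interpolation section, $\psi_l(x_l)=0$ and $\nabla\psi_l(x_l)=p_l$. Put $\sigma=k^{-1+\kappa}$ and
\begin{gather*}
u=\psi_1-\int\psi_1,\qquad g=[u]_\ve,\qquad W=[u]_{\sigma/2},\\
e_l=\avg_{|h|\le\sigma}|u(x_l+h)-g(x_l)-p_l\cdot h|.
\end{gather*}
The random functions $g$ and $W$ are admissible. By definition
\begin{align}\label{:43}
W(x_l+h)\le g(x_l)+p_l\cdot h+4^ne_l\qquad(|h|\le\sigma/2).
\end{align}

\begin{prop}\label{p:key}
Let $\x$ have a regular law $\nu$. There is an event $\Omega$ with $\nu(\Omega^c)\le2k^{-1/27}$ such that:
\begin{enumerate}
\item[(1)] $\A(W)\ge\av g-G/N-CL/k$ on $\Omega$;
\item[(2)] $\E[\av e;\Omega]\le C\sigma k^{-\kappa/2}(1+\E\av{|p|})$;
\item[(3)] $\E[J_0^+;\Omega^c]\le CLk^{-1/27}$.
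\end{enumerate}
\end{prop}
We prove this in Section~\ref{s:5}. It says that $\x$ nearly minimizes $J_W$, and that $W$ has slope close to $p_l$ at $x_l$. To use it we compare $W$ with a transported potential.

Fix a time $t\le T$. Let $s=\sigma/(2+2\|w\|_\infty)$, $K=2(1+\|\nabla w\|_\infty^2)/\delta$ and $\theta=1-C_1s/\delta$, where $C_1$ is a large constant. Define $\varphi'=\varphi-s\dot\varphi$ and
\begin{align}\label{:44}
W'(z)=\varphi'(z)+\theta\sup_{y\in\C^n}\big\{(W-\varphi)(z+sw(y))-sK|z-y|^2\big\}.
\end{align}

\begin{lem}\label{l:44}
For every admissible $W$ the function $W'$ is admissible, and
\[\A(W')-\A(\varphi')\ge\theta\{\A(W)-\A(\varphi)\}-Cs^2L.\]
\end{lem}
\begin{proof}
We may assume $W\in\HH$. Let $v^\tau$ be the geodesic from $\varphi$ to $W$. Define $\tilde v^\tau$ by \eqref{:44} with $v^\tau$ in place of $W$. Then $\tilde v^0=\varphi'$ and $\tilde v^1=W'$.

For fixed $y$ and $h=sw(y)$, the corresponding term of $\tilde v^\tau+|z|^2$ is
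\[\theta\{v^\tau(z+h)+|z|^2\}+\{\varphi'(z)-\theta\varphi(z+h)+(1-\theta)|z|^2-\theta sK|z-y|^2\}.\]
The first bracket is psh jointly in $z$ and complexified $\tau$. The second has Levi form at least $(1-\theta)(\mathrm{Id}+\partial\bar\partial\varphi)-(C+K)s\,\mathrm{Id}$, which is positive for large $C_1$. So $\tilde v^\tau$ is a subgeodesic. Writing $y=z+y'$ in \eqref{:44} shows that $W'$ is periodic and admissible.

The choice $y=z$ gives $\tilde v^\tau(z)\ge\varphi'(z)+\tau\theta\dot v^0(z+sw(z))$. By \eqref{:32},
\[\A(W')-\A(\varphi')\ge\theta\int\dot v^0(z+sw(z))\,\MA(\varphi').\]
By \eqref{:23}, $\MA(\varphi')=\rho+s\operatorname{div}(\rho w)+O(s^2)$. Its image under $z\mapsto z+sw(z)$ therefore has density $\rho+O(s^2)$. Since $|\dot v^0|\le CL$ and $\int\dot v^0\rho=\A(W)-\A(\varphi)$, the lemma follows.
\end{proof}

\begin{lem}\label{l:45}
Under a regular law, $\E Q\le C\delta^{-1}(\E J_\varphi^++k^{-\kappa/2})$.
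\end{lem}
\begin{proof}
We may assume $\E\av{|q|^2}<\infty$. Put $D=\av{\dot\varphi}-\int\dot\varphi\rho$, so that $J_{\varphi'}=J_\varphi-sD+O(s^2)$. By the choice of $K$,
\[q_l\cdot w(y)-K|x_l-y|^2\le q_l\cdot w(x_l)+\delta|q_l|^2/8.\]
Hence \eqref{:43} gives
\[\av{W'-\varphi'}\le\theta\av{g-\varphi}+\theta s\av{w\cdot q}+\frac{s\delta}8\av{|q|^2}+C\av e+Cs^2.\]
On $\Omega$, Lemma~\ref{l:44} and Proposition~\ref{p:key}(1) give
\[\A(W')-\A(\varphi')\ge\theta\av{g-\varphi}+\theta J_\varphi-CL/k.\]
By Lemma~\ref{l:33},
\[-CL/k\le J_{W'}=J_{\varphi'}+\av{W'-\varphi'}-\{\A(W')-\A(\varphi')\}.\]
We insert the two bounds and divide by $s$. The terms $\av{g-\varphi}$ cancel. Since $(1-\theta)|w\cdot q_l|\le\delta|q_l|^2/8+C/k$, we obtain on $\Omega$
\[D-\av{w\cdot q}\le\frac C\delta J_\varphi^++\frac\delta4\av{|q|^2}+\frac C\sigma\av e+CLk^{-\kappa}.\]
On $\Omega^c$ the left side is at most $C/\delta+\frac\delta4\av{|q|^2}$. Finally Proposition~\ref{p:key}(2) gives
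\[C\sigma^{-1}\E[\av e;\Omega]\le\frac\delta4\E\av{|q|^2}+C\delta^{-1}k^{-\kappa/2}.\]
Adding these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
In \eqref{:41} we use Lemma~\ref{l:45} at regular times. At the other times we use $Q\le C/\delta$ and Lemma~\ref{l:42}. Since $J^+\le J+CL/k$, Gronwall's inequality bounds both $\sup_t\E J_{\varphi_t}(X_t)$ and $\int_0^T\E\av{|q|^2}$ by the right side in the theorem. Next,
\[dX^i=\{w(X^i)+\zeta q_i\}dt+\sqrt{2\delta/b}\,dB^i\]
and $w$ is Lipschitz. So
\[\sup_t|X_t^i-\Theta_t(x_i)|^2\le C\int_0^T|q_i|^2+Cb^{-1}\sup_t|B^i_t|^2.\]
Averaging over $i$ and taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
The law $\rho_0^{\otimes N}$ is regular. By Proposition~\ref{p:key}(1) and (F1), on $\Omega$,
\[J_{\varphi_0}\le\int(W-\varphi_0)\rho_0-\av{g-\varphi_0}+CL/k.\]
Here $W$ may be replaced by $g$ with an error $C\sigma$, since $\int|u|\le C$ and $\rho_0$ is Lipschitz. Lemma~\ref{l:34} with $t=k^{-1/2}$ and Hoeffding's inequality now give
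\begin{align}\label{:45}
\rho_0^{\otimes N}(J_{\varphi_0}\le k^{-1/5})\to1 .
\end{align}
We conclude by Theorem~\ref{t:1} and the law of large numbers for the independent paths $\Theta_\cdot(X_0^i)$.
\end{proof}

\section{Proof of Proposition~\ref{p:key}}\label{s:5}
Throughout this section $\x$ has a regular law $\nu$. Let $f_l$ be the conditional density of $x_l$ given the other particles. Then $\sum_l\E I(f_l)=I(\nu)$. Set $u^i=\psi_i-\int\psi_i$ and $g^i=[u^i]_\ve$, so that $u=u^1$ and $g=g^1$.

We first show that one Lagrange section dominates all the others.

\begin{lem}\label{l:51}
There are random functions $d_{il}\ge0$ on $M$ with $\E\sum_{i,l}\int d_{il}\le Ck^{-2n-3}$ such that
\begin{align}\label{:51}
\psi_l+g^i(x_l)\le u^i+2/k+d_{il}\quad\text{a.e.\ on }M.
\end{align}
\end{lem}
\begin{proof}
Let $l\ne i$. The Pl\"ucker relation reads
\[\Psi(\x^{i\to y})\Psi(\x^{l\to z})=\Psi(\x^{i\to z})\Psi(\x^{l\to y})-\Psi(\x)\Psi(\x^{i\to z,l\to y}).\]
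The three products carry the same Gaussian factor. Hence
\[\psi_i(y)+\psi_l(z)\le\psi_i(z)+2/k+\psi_l(y)^++\{G(\x^{i\to z,l\to y})-G(\x^{i\to z})\}^+.\]
Average over $y\in B(x_l,\ve)$, and let $d_{il}(z)$ be the average of the last two terms. This gives \eqref{:51}. For $l=i$ take $d_{ii}=[\psi_i^+]_\ve(x_i)$.

Each of the averaged terms is at most $\avg_{|h|\le\ve}|v(x_l+h)-v(x_l)|$ for some $v\in\PP$ that does not depend on $x_l$. This is at most $\ve U(x_l)$, where $U=\int_0^1[|\nabla v|]_{t\ve}\,dt$. By Lemma~\ref{l:31}(1), and Lemma~\ref{l:32} with $R=1/2$, we have $\int Uf_l\le C(1+I(f_l))$. So $\E\sum\int d_{il}\le C\ve N(N+I(\nu))\le Ck^{-2n-3}$.
\end{proof}

Let $\Omega_1=\{\sum_{i,l}\int d_{il}\le k^{-2n-1}\}$, so that $\nu(\Omega_1^c)\le Ck^{-2}$. Averaging \eqref{:51} over balls and using Lemma~\ref{l:31}(2), we have everywhere on $M$
\begin{align}\label{:52}
\psi_l+g^i(x_l)\le[u^i]_r+\frac3k+Ck^{2n}\int d_{il}\qquad(1/k\le r\le\sigma).
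\end{align}
On $\Omega_1$ the last term is $O(1/k)$.

The function $g^i$ depends on all the particles, so it could be irregular exactly where they sit. The next lemma excludes this. Let $\gamma_R$ be the centered Gaussian density on $\C^n$ with variance $R^2$ in each real coordinate.

\begin{lem}\label{l:52}
Let $1/k\le\lambda\le1$. For $g\in\GG$ let $\Phi_g:M\to[0,\lambda]$ be continuous, with $\|\Phi_g-\Phi_{g'}\|_\infty\le2\|g-g'\|_\infty$. Let $g\in\GG$ be any measurable function of $\x$, and $\Omega$ any event. Then
\[A=\E[\av{\Phi_g};\Omega]\quad\text{and}\quad B=\E[\av{\Phi_g*\gamma_R};\Omega]\]
satisfy $A\le CB+\eta$ and $B\le CA+\eta$, where $\eta=C\lambda R^2k^{1+\kappa}+L^C/k$.
\end{lem}
\begin{proof}
Let $R'=R/\sqrt2$ and $\x'=\x+R'\xi\in M^N$, with $\xi$ an independent standard Gaussian vector. Given $\x'$, the density of $\xi$ relative to the Gaussian law is proportional to $\nu(\x'-R'\xi)$. By the Gaussian logarithmic Sobolev inequality its mean relative entropy is at most $R^2I(\nu)/4$.

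For $S\subset M$ put $n_S=\sum_l1_S(x_l)$ and $m_S=\sum_l1_S*\gamma_{R'}(x_l')$. Under the Gaussian reference law the points $x_l=x_l'-R'\xi_l$ are independent. So $e^{n_S-2m_S}$ and $e^{m_S/2-n_S}$ have mean at most one under that law. For a finite family $\mathcal S$ of sets the entropy inequality gives
\begin{align}\label{:53}
\E\max_{S\in\mathcal S}(n_S-2m_S),\ \ \E\max_{S\in\mathcal S}(m_S/2-n_S)\ \le\ R^2I(\nu)+\log|\mathcal S|.
\end{align}

Let $t$ run over the numbers $2^j/k\le\lambda$, $j\ge0$. Then
\[\Phi_g\le\frac1k+\sum_tt\,1_{\{\Phi_g>t\}},\qquad\sum_tt\,1_{\{\Phi_g>t/2\}}\le4\Phi_g.\]
For each $t$ let $\mathcal S$ consist of $\emptyset$ and the sets $\{\Phi_{g'}>3t/4\}$, with $g'$ in a $t/8$-net from Lemma~\ref{l:34}. On $\Omega$ select $S=S(\x)\in\mathcal S$ with $\{\Phi_g>t\}\subset S\subset\{\Phi_g>t/2\}$. Off $\Omega$ select $\emptyset$. Note that $\E[m_S|\x]=\sum_l1_S*\gamma_R(x_l)$. Multiply \eqref{:53} by $t/N$ and sum over $t$. The lemma follows, since $\sum t\le2\lambda$ and $N^{-1}\sum t^{1-n}\le CL/k$.
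\end{proof}

From now on $R=k^{-1+2\kappa}$ and $\lambda=k^{-5\kappa}$. We call $v\in\PP$ {\em tame} if $[|\nabla v|]_r\le\lambda/r$ on $M$ for all $r\le8R$. This improves Lemma~\ref{l:31}(1) by a power of $k$.

\begin{lem}\label{l:53}
There is an event $\Omega\subset\Omega_1$ with $\nu(\Omega^c)\le2k^{-1/27}$ on which $\psi_1,\dots,\psi_N$ are all tame.
\end{lem}
\begin{proof}
Let $r_1=k^{-7/8}$, $R_1=k^{-3/4}$ and $\Phi_g=\min\{1,[g]_{r_1}-g+r_1^2\}\ge0$. Since $|\nabla(g*\gamma_{R_1})|\le CL/R_1$, we have $\Phi_g*\gamma_{R_1}\le CLk^{-1/8}$. Apply Lemma~\ref{l:52}, with bound $1$ and scale $R_1$, to that $g^i$ which maximizes $\av{\Phi_{g^i}}$. This gives $\E\max_i\av{\Phi_{g^i}}\le k^{-1/9}$. So
\[\Omega=\Omega_1\cap\{\max_i\av{\Phi_{g^i}}\le k^{-2/27}\}\]
has the required probability.

Fix $\x\in\Omega$ and $i$, and in this proof write $u,g$ for $u^i,g^i$. The set $\mathcal B=\{l\,;\,\Phi_g(x_l)>k^{-1/27}\}$ has at most $Nk^{-1/27}$ elements. By counting dimensions there are $1\le j\le k^{1-1/(27n)}+1$ and $S\in H_j$ with $\sup\|S\|=1$ and $S(x_l)=0$ for all $l\in\mathcal B$.

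Let $z\in M$, and let $F\in H_{k-j}$ be a peak section at $z$ for $[g]_{r_1}$. Lagrange interpolation of $SF\in H_k$ gives
\[\|SF\|\le\sum_{l\notin\mathcal B}\|F(x_l)\|e^{k\psi_l/2}.\]
For $l\notin\mathcal B$ we have $[g]_{r_1}(x_l)\le g(x_l)+k^{-1/27}$. So by \eqref{:33} and \eqref{:52},
\[\tfrac1k\log\|SF\|^2\le[u]_{1/k}+CLk^{-1/(27n)}\quad\text{on }M.\]

Average this over $B(z,k^{-2})$ and use Lemma~\ref{l:31}(2). The function $\frac1j\log\|S\|^2\in\PP$ has supremum $0$, so its average is at least $-CL$. The average of $\frac1{k-j}\log\|F\|^2$ is at least $[g]_{r_1}(z)-k^{-4}$. Also $[g]_{r_1}=[u]_{r_1}+O(\ve/r_1)$. We obtain
\[[u]_{r_1}(z)-[u]_{1/k}(z)\le CLk^{-1/(27n)}.\]
By Lemma~\ref{l:31}(3), $\vartheta_u(z,r_1/4)$ obeys the same bound. Lemma~\ref{l:31}(1) now gives
\[[|\nabla u|]_r(z)\le CLk^{-1/(27n)}/r+C/r_1.\]
This is at most $\lambda/r$ for $r\le8R$, because $5\kappa<1/(27n)$ and $7\kappa<1/8$.
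\end{proof}

We next linearize each $\psi_l$ at its own particle. Let
\[T_l=\avg_{|h|\le\sigma}|\psi_l(x_l+h)-p_l\cdot h|.\]

\begin{lem}\label{l:54}
$\E[\av T;\Omega]\le C\sigma k^{-\kappa/2}(1+\E\av{|p|})$.
\end{lem}
\begin{proof}
Condition on the particles other than $x_l$. The function $v(z)=G(\x^{l\to z})$ is then fixed, and we need only consider the case where it is tame. We have $T_l\le\sigma U(x_l)$, where
\[U(z)=\int_0^1\avg_{|h|\le\sigma}|\nabla v(z+th)-\nabla v(z)|\,dt,\qquad[U]_r\le2\lambda/r\quad(r\le8R).\]

If $v_0$ is subharmonic on $B_4=B(0,4)$ and $|h|\le1/2$, then
\[\int_{B_1}|\nabla v_0(\cdot+h)-\nabla v_0|\le C|h|^{1/2}\int_{B_4}|\nabla v_0|.\]
Indeed, the mass of $\Delta v_0$ in $B_3$ is at most $C\int_{B_4}|\nabla v_0|$. On $B_3$, $v_0$ is the Newton potential of this mass plus a harmonic function. The gradient of the Newton kernel has local $L^1$-modulus of continuity $C|h|\log(1/|h|)$, and the harmonic part obeys interior estimates.

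Applied to $v+|\cdot-z|^2$ on $B(z,4R)$, this gives
\[[U]_R\le C(\sigma/R)^{1/2}([|\nabla v|]_{4R}+R).\]
We use the first inequality of Lemma~\ref{l:32} for $U$, and the second for $|\nabla v|$ at scale $4R$:
\[\int Uf_l\le Ck^{-\kappa/2}\Big(1+\int|\nabla v|f_l\Big)+C\lambda RI(f_l).\]
Take expectations and average over $l$. The lemma follows, since $\nabla v(x_l)=p_l$ and $\lambda Rk^{1+\kappa}=k^{-2\kappa}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Take $\Omega$ from Lemma~\ref{l:53}. Passing to the Lagrange basis and using Hadamard's inequality,
\[\det\mathrm{Gram}(W)\le e^{kG}\prod_l\int e^{k(\psi_l-W)}.\]
So \eqref{:52} and Lemma~\ref{l:33} give, almost surely,
\[\A(W)\ge\av g-G/N-CL/k-Ck^{2n}\max_l\int d_{1l}.\]
This proves (1). It also shows that $J_0\le CL+Ck^{2n}\max_l\int d_{1l}$, which proves (3).

For (2) set
\[\Lambda_g=[g]_\sigma-g+\sigma^2\ge0,\qquad O_g=\avg_{|h|\le\sigma}|g(\cdot+h)-g|.\]
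Note that $[|g-u|]_\sigma\le C\ve/\sigma$. Consider $u-g(x_l)-\psi_l$ on $B(x_l,\sigma)$, for $\x\in\Omega$. By \eqref{:51} its negative part has mean at most $C/k$. Since $[\psi_l]_\sigma(x_l)\ge-\sigma^2$, its mean is at most $\Lambda_g(x_l)+C/k$. Hence
\begin{align}\label{:54}
e_l\le\Lambda_g(x_l)+T_l+C/k,\qquad O_g(x_l)\le e_l+\sigma|p_l|+C/k.
\end{align}

The symmetry $h\to-h$ gives
\begin{multline*}
([g]_\sigma-g)*\gamma_R(z)\\
=\frac12\avg_{|h|\le\sigma}\int_{\C^n}\{g(y+h)-g(y)\}\{\gamma_R(z-y)-\gamma_R(z-y-h)\}\,dy.
\end{multline*}
For $|z-y|\le RL$ the last bracket is at most $C(\sigma L/R)\gamma_R(z-y)$ in modulus. The other $y$ contribute less than $1/k$. Therefore
\begin{align}\label{:55}
\Lambda_g*\gamma_R\le CLk^{-\kappa}\,O_g*\gamma_R+C/k.
\end{align}

On $\Omega$, tameness and \eqref{:31} show that $\Lambda_g,O_g\le C\lambda L$. So Lemma~\ref{l:52} applies to both, after a truncation at $C\lambda L$ that has no effect on $\Omega$. Its error is at most $L^C/k$, because $\lambda R^2k^{1+\kappa}=1/k$. We use it once in each direction, with \eqref{:55} in between:
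\[\E[\av{\Lambda_g};\Omega]\le CLk^{-\kappa}\E[\av{O_g};\Omega]+L^C/k.\]
Insert \eqref{:54} on the right and absorb the term $\av{\Lambda_g}$ on the left. This gives
\[\E[\av{\Lambda_g};\Omega]\le CLk^{-\kappa}\big(\E[\av T;\Omega]+\sigma\E\av{|p|}\big)+L^C/k.\]
Now (2) follows from \eqref{:54} and Lemma~\ref{l:54}.
\end{proof}

\section{Relaxation to equilibrium}\label{s:6}
We prove Theorem~\ref{t:3} by bounding the energy by the mean force. Set $S_rv=\sup_{|h|\le r}v(\cdot+h)$.

\begin{lem}\label{l:61}
Let $v$ be admissible with $\A(v)=0$, and let $P$ be the largest element of $\PP$ below $2v$. Then $P$ is admissible, and $-\A(P)\le Cr^{-1}\A(S_rv)$ for $0<r\le1$.
\end{lem}
\begin{proof}
Since $\PP$ is translation invariant, $P$ inherits the bounds and the Lipschitz constant of $2v$. We use two standard facts \cite{gz}. The measure $\MA(P)$ is carried by $\{P=2v\}$. If $v_1\le v$ are continuous elements of $\PP$, then $\MA(v_1)\le\MA(v)$ on $\{v_1=v\}$. Taking $v_1=P/2$ and using $\MA(P)\le2^n\MA(P/2)$, we get from (F1)
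\[\A(P)\ge\int P\,\MA(P)\ge-2^{n+1}\int|v|\,\MA(v).\]

It remains to show that $\int|v|\MA(v)\le Cr^{-1}\A(S_rv)$, and for this we may assume $v\in\HH$. Let $v^\tau$ be the geodesic from $0$ to $v$, and $f=\dot v^0$. Then $\int f=0$. The family $S_rv^\tau$ is a subgeodesic and $S_rv^\tau\ge\tau S_rf$. By \eqref{:32}, for $|h|\le r$,
\[\A(S_rv)\ge\int(S_rf-f)\ge\frac12\int|f(\cdot+h)-f|.\]
Every translation of $M$ is a sum of at most $C/r$ such steps. Averaging over translations gives $\int|f|\le Cr^{-1}\A(S_rv)$, and (F3) concludes.
\end{proof}

\begin{lem}\label{l:62}
Under a regular law, $\E J_0\le CL$ and $\E J_0\le C(\E\av{|p|}+k^{-\kappa/2})$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{l:61} to $v=W-\A(W)$ and $r=\sigma/2$. On $\Omega$, Proposition~\ref{p:key}(1) and \eqref{:43} give
\[\av v\le-J_0+\eta,\qquad\av{S_rv}\le-J_0+\sigma\av{|p|}+\eta,\]
where $\eta=C\av e+CL/k$. By Lemma~\ref{l:33} for $S_rv$, we have $\A(S_rv)\le\sigma\av{|p|}+C\eta$. By the same lemma for $P$,
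\[-CL/k\le2\av v+J_0-\A(P)\le-J_0+2\eta-\A(P).\]
Hence $J_0\le C\av{|p|}+C\eta/\sigma$ on $\Omega$. Also $J_0\le CL$ on $\Omega$, by Proposition~\ref{p:key}(1). Parts (2) and (3) of that proposition complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Let $y(t)=\E J_0(X_t)$ and $D(t)=\E\av{|p|^2}$. By \eqref{:41} with $\varphi=0$,
\[y(t)+\int_r^tD\le y(r)+C(t-r)/b.\]
With Lemmas~\ref{l:42} and \ref{l:62} this gives $y(t)\le CL$ for $t\ge1/2$.

Suppose that $t\ge1$ and $Y=y(t)\ge A(t^{-1}+k^{-\kappa/2}+b^{-1/2})$, with $A$ large. Put $\ell=A/(2Y)\le t/2$. Then $C\ell/b\le Y/2$, so
\[z(r):=\frac Y2+\int_r^tD\le y(r)\qquad(t-\ell\le r\le t).\]
At regular times in this interval Lemma~\ref{l:62} gives $z\le C\sqrt D$, that is, $(1/z)'\ge1/C$. Since $1/z$ is nondecreasing and at most $2/Y$, these times have measure at most $C/Y$.

On the other hand $\ell\ge1/(CL)$, so by Lemma~\ref{l:42} they have measure at least $\ell/2=A/(4Y)$. This is impossible for large $A$.
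\end{proof}

\section{Hamiltonian case}\label{s:7}
For $\zeta=\sqrt{-1}$ and $V=0$, \eqref{:23} is, up to normalization, the complex Euler--Monge--Amp\`ere equation. Berman \cite{be3} conjectured that it is the limit of the Hamiltonian flow of the Slater energy. When $n=1$ this is the passage from point vortices to the Euler equation. We derive it after adding a vanishing thermostat that preserves the determinantal measure. We first record the local theory of \eqref{:23}.

\begin{lem}\label{l:71}
For each $\varphi_0\in\HH$ there is $T>0$ such that \eqref{:23} has a smooth solution on $[0,T]$ for all $|\zeta|\le2$. Normalized by $\int\varphi_t=\int\varphi_0$, it is unique and continuous in $\zeta$. The bounds on which the constants of Theorem~\ref{t:1} depend are uniform in $\zeta$.
\end{lem}
\begin{proof}
Let $m$ be large. By the implicit function theorem, $\rho\mapsto\varphi$ maps a neighborhood of $\rho_0$ among densities of Sobolev class $H^m$ smoothly into $H^{m+2}$, with $\mathrm{Id}+\partial\bar\partial\varphi$ uniformly positive. On this neighborhood linear elliptic estimates give
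\[\|\varphi-\tilde\varphi\|_{H^2}\le C\|\rho-\tilde\rho\|_{L^2},\qquad\|\varphi\|_{H^{l+2}}\le C_l(1+\|\rho\|_{H^l})\quad(l\ge m).\]
So the velocity gains one derivative on the density, as in the vorticity form of the Euler equation, and the usual energy method applies \cite{mb}. The iterates of the linear transport equation stay in the neighborhood for a time independent of $\zeta$, are bounded in every $H^l$, and contract in $L^2$. The same $L^2$-estimate gives uniqueness and continuity in $\zeta$.
\end{proof}

\begin{prop}\label{p:72}
Let $\varphi_0$ and $T$ be as in Lemma~\ref{l:71}. Let $X$ solve \eqref{:22} with $b=k$ and $\zeta=\sqrt{-1}+L^{-1/2}$, from independent positions with density $\rho_0$. Then the conclusion of Theorem~\ref{t:2} holds, with $\Theta_t$ the flow of the solution of \eqref{:23} for $\zeta=\sqrt{-1}$.
\end{prop}
\begin{proof}
Apply Theorem~\ref{t:1} to the solution with $\zeta=\sqrt{-1}+L^{-1/2}$. On the event in \eqref{:45} the right side is at most $3e^{C\sqrt L}k^{-\kappa/2}$, which tends to zero. By Lemma~\ref{l:71} the flows converge to the flow for $\zeta=\sqrt{-1}$.
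\end{proof}

\begin{rem}
Weak noise plays a similar role in the derivation of the Euler equations by Olla, Varadhan and Yau \cite{ovy}. Proposition~\ref{p:72} does not settle the deterministic conjecture of \cite{be3}.
\end{rem}

\end{document}
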